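\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Sss}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\HH}{\ddot{\mathcal{H}}}
\newcommand{\DIV}{\DD_{\mathrm{IV}}}
\newcommand{\del}{\partial}
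\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\rad}{\mathfrak{rad}}

\begin{document}

\title[Quantum Harish-Chandra isomorphism at all parameters]{The quantum Harish-Chandra isomorphism for the double affine Hecke algebra of $GL_n$ at all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spherical double affine Hecke algebra of $GL_n$ is isomorphic to the quantized multiplicative quiver variety of the framed Jordan quiver over every commutative ring and for all invertible $q$ and $t$. The main step is a flatness theorem for quantum Hamiltonian reduction over $\ZZ[q^{\pm1},t^{\pm1}]$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex reductive Lie algebra with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. By theorems of Wallach \cite{Wa} and Levasseur--Stafford \cite{LS}, Harish-Chandra's radial parts map identifies the quantum Hamiltonian reduction of $D(\mathfrak g)$ with $D(\mathfrak t)^W$. For $\mathfrak{gl}_n$, one can add a copy of the vector representation and reduce at a multiple $c$ of the trace. The result is the spherical rational Cherednik algebra \cite{EG,GG}. This holds for every $c$, which matters because the representation theory is richest at special values.

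In the multiplicative version, the Cherednik algebra becomes the double affine Hecke algebra (DAHA), with spherical algebra $\Sss$. Differential operators are replaced by the quantum differential operators of Varagnolo--Vasserot \cite{VV}. Their reduction $\AAA$ is Jordan's quantized multiplicative quiver variety for the framed Jordan quiver \cite{Jo}. Wen \cite{W1} proved that $\AAA\cong\Sss$ over the field $\CC(q,t)$. This leaves open which numerical values of $q$ and $t$ are exceptional. We show that none are.

\begin{main}
Let $n\ge1$ and $R=\ZZ[q^{\pm1},t^{\pm1}]$. The radial parts map is an isomorphism of $R$-algebras $\AAA_R\cong\Sss_R$. Both sides are free $R$-modules, and both constructions commute with arbitrary base change. Hence
\[
\AAA_\kk\cong\Sss_\kk
\]
for every commutative ring $\kk$ and all $q,t\in\kk^\times$.
\end{main}

Invariants are taken for Lusztig's divided power quantum group, and $\Sss_\kk$ is the endomorphism algebra of the DAHA module induced from the trivial character of the finite Hecke algebra. For $\kk=\CC$, these are the naive definitions whenever $q$ is not a root of unity and the Hecke symmetrizer exists. Isomorphisms of this kind were previously obtained:
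\begin{itemize}
\item at $q=1$ \cite{Ob};
\item at complex roots of unity of large order \cite{VV};
\item over $\CC[[\hbar]]$, with $q=e^\hbar$ \cite{Jo};
\item for $n=2$, if $t^2\ne-1$ and $q$ is not a nontrivial root of unity \cite{BJ};
\item for generic $q$, with $t$ either generic or a large power of $q$ \cite{W1}.
\end{itemize}
A version for cyclic quivers, again with $q$ generic, is proved in \cite{W2}. The closely related reduction of quantum differential operators on $GL_n$ alone, corresponding to $t=q$, is treated in \cite{GJV}.

The obstacle at special parameters is flatness. It is left open in \cite{VV}, and flatness of quantized multiplicative quiver varieties over $\CC[q^{\pm1}]$ is recorded as unsettled in \cite{GJS}. Our proof has three steps.
\begin{enumerate}
\item We prove that $\AAA_R$ is flat and commutes with base change (Theorem \ref{Flat}). It suffices to check that a certain finite complex is acyclic at the closed points of $\operatorname{Spec}R$. There $q$ is a root of unity, so the quantum Frobenius reduces the question to a dimension count for almost commuting matrices.
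\item We construct an embedding of $\Sss_R$ into $\AAA_R$ with torsion cokernel, by lifting dressed Macdonald operators.
\item We prove that this embedding stays injective at the closed points where $t$ is a power of $q$. Every divisor in $\operatorname{Spec}R$ contains such a point, and this forces the cokernel to vanish.
\end{enumerate}

Several ingredients are adapted from earlier work. Defining radial parts through the theory of Etingof--Kirillov \cite{EK} is due to \cite{VV}. The rank bound in step (2) is a variant of the degeneration to the almost commuting variety in \cite{W1}, although we do not use the main theorem of that paper. Generation by dressed minuscule operators comes from the theory of Coulomb branches \cite{BFN,BEF}. Frobenius centers and good filtrations were used for these algebras in \cite{VV,GJS}, following \cite{BFG}. We need the Frobenius center for every order of $q$ and in every characteristic, so we construct it directly.

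\subsection{Further directions}
Step (1) uses the quiver only through a straightening law, good filtrations, a Frobenius center and a classical dimension bound. It is natural to try it on other quivers, starting with the cyclic quivers of \cite{W2}. We do not treat them here.

\section{Double affine Hecke algebras}

Throughout, $K=\QQ(q,t)$ and $\kk$ is a commutative $R$-algebra. Objects with no subscript are defined over $R$. We write $\Sigma$ for the symmetric group on $n$ letters, $\epsilon_i$ for the standard basis of $\ZZ^n$, and $\epsilon_I=\sum_{i\in I}\epsilon_i$. Our DAHA conventions are those of \cite{W1}, and the standard facts used below are in \cite{Ch}.

\subsection{Definition}
The algebra $\HH_\kk$ has generators $T_1,\dots,T_{n-1}$, $\pi^{\pm1}$ and commuting $X_1^{\pm1},\dots,X_n^{\pm1}$. The $T_i$ satisfy the braid relations, and
\begin{gather*}
(T_i-t)(T_i+t^{-1})=0,\qquad T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1),\\
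\pi T_i=T_{i+1}\pi,\qquad \pi^nT_i=T_i\pi^n,\qquad \pi X_i=X_{i+1}\pi,\qquad \pi X_n=q^{-2}X_1\pi
\end{gather*}
whenever the indices make sense. Put $Y_i=T_i\cdots T_{n-1}\pi^{-1}T_1^{-1}\cdots T_{i-1}^{-1}$. The elements $T_w$, for $w$ in the extended affine Weyl group $\widehat\Sigma=\ZZ^n\rtimes\Sigma$, form a basis of $\HH_\kk$ over $\kk[X^{\pm1}]$.

\subsection{Spherical DAHA}
Set $\mathcal P_\kk=\HH_\kk/\sum_i\HH_\kk(T_i-t)$ and
\[
\Sss_\kk:=\operatorname{End}_{\HH_\kk}(\mathcal P_\kk)^{\mathrm{op}}=\{v\in\mathcal P_\kk\mid T_iv=tv\text{ for all }i\}.
\]
Let $\tilde{\mathbf s}=\sum_{w\in\Sigma}t^{l(w)}T_w$, where $l$ is the length. If $\sum_wt^{2l(w)}$ is invertible in $\kk$, then $\tilde{\mathbf s}$ rescales to an idempotent $\mathbf s$, and $\Sss_\kk=\mathbf s\HH_\kk\mathbf s$. Since $\mathcal P\cong\HH\tilde{\mathbf s}$ is an $R$-module summand of $\HH$, we have $\Sss=\{a\in\mathbf s\HH_K\mathbf s\mid a\tilde{\mathbf s}\in\HH\}$.

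Composing Cherednik's duality $X_i\leftrightarrow Y_i^{-1}$ with the automorphism $X_i\mapsto X_{n+1-i}^{-1}$, $T_i\mapsto T_{n-i}$, $\pi\mapsto\pi^{-1}$ gives an anti-involution $\phi$ of $\HH$ with $\phi(X_i)=Y_{n+1-i}$. It fixes $\tilde{\mathbf s}$, so it acts on $\Sss$. There it exchanges the elementary symmetric functions $e_r(X)$ and $e_r(Y)$.

\subsection{Difference operators}
Let $\mathbb F_\kk$ be the localization of $\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$ at all $q^{2m}x_i-x_j$ with $m\in\ZZ$ and $i\ne j$. Let $\nu\in\ZZ^n$ act by $\tau_\nu:x_i\mapsto q^{2\nu_i}x_i$. The formulas of the polynomial representation,
\begin{equation}\label{Dem}
X_i\mapsto x_i,\qquad T_i\mapsto t+\frac{tx_i-t^{-1}x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad (\pi f)(x)=f(x_2,\dots,x_n,q^{-2}x_1),
\end{equation}
define a homomorphism to the abstract smash product $\mathbb F_\kk\rtimes\widehat\Sigma$. It induces a map $\mathcal P_\kk\to\mathbb F_\kk\rtimes\ZZ^n$.

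Let $w_\nu$ be the shortest element of $\tau_\nu\Sigma$, and put $l(\nu)=l(w_\nu)$. Then $l(\nu)\le\sum_{i<j}|\nu_i-\nu_j|$, with equality exactly when $\nu$ is dominant. The classes $v_\nu$ of the $T_{w_\nu}$ form a basis of $\mathcal P_\kk$ over $\kk[x^{\pm1}]$. By \eqref{Dem}, the image of $v_\nu$ is $c_\nu\tau_\nu$ plus terms $\tau_{\nu'}$ with $l(\nu')<l(\nu)$, where $c_\nu$ is a nonzerodivisor. We call $c_\nu\tau_\nu$ its \emph{leading term}. For dominant $\lambda$,
\[
c_\lambda=\prod_{i<j}\ \prod_{m=0}^{\lambda_i-\lambda_j-1}\frac{tq^{2m}x_i-t^{-1}x_j}{q^{2m}x_i-x_j}.
\]
Thus $\mathcal P_\kk$ embeds in $\mathbb F_\kk\rtimes\ZZ^n$. By \eqref{Dem}, $\Sss_\kk$ is the algebra of $\Sigma$-invariant difference operators in $\mathcal P_\kk$. In particular, it is a domain if $\kk$ is.

\subsection{Generators}
For $0\le r\le n$ and $f\in R[x]^{\Sigma_r\times\Sigma_{n-r}}$, define
\[
E_r[f]=\sum_{|I|=r}f(x_I;x_{I^c})\,\psi_I(x)\,\tau_{\epsilon_I},\qquad
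\psi_I(x)=\prod_{i\in I,\ j\notin I}\frac{tx_i-t^{-1}x_j}{x_i-x_j}.
\]
Thus $E_0[e_r]=e_r(X)$, and $E_r[1]=e_r(Y)$ is a Macdonald operator. Let $\Sss_+$ be the $R$-algebra generated by all $E_r[f]$. We bigrade it by $\deg\tau_{\epsilon_i}=(1,0)$ and $\deg x_i=(0,1)$. Let $d_{a,b}$ be the dimension of the bidegree $(a,b)$ part of $\CC[x_1,\dots,x_n,y_1,\dots,y_n]^\Sigma$.

\begin{prop}[cf.\ \cite{BFN,BEF}]\label{SBasis}
The $R$-module $\Sss$ is free, and $\Sss_\kk=\kk\otimes\Sss$. The algebra $\Sss_+$ is an $R$-module summand of $\Sss$, and $\Sss_+[a,b]$ is free of rank $d_{a,b}$. One obtains $\Sss$ from $\Sss_+$ by inverting $E_0[e_n]$ and $E_n[1]$.
\end{prop}

\begin{proof}
Let $g$ be a polynomial invariant under $\Sigma'=\Sigma_{n-r}\times\Sigma_r$. Then $g\pi^{-r}\cdot1=g\tau_{\epsilon_{n-r+1}+\dots+\epsilon_n}$ is $\Sigma'$-invariant. Applying $\sum t^{l(w)}T_w$, summed over the shortest representatives of $\Sigma/\Sigma'$, gives an element of $\Sss$. It is supported on one $\Sigma$-orbit, so it is determined by its leading term. It therefore equals $t^{r(n-r)}E_r[f]$, where $f$ is $g$ with its two blocks of variables exchanged. Hence $\Sss_+\subset\Sss$.

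Let $\lambda$ be a partition with column lengths $r_1,\dots,r_m\le n$. The product $E_0[f_0]E_{r_1}[f_1]\cdots E_{r_m}[f_m]$ has leading term $f_0f_1'\cdots f_m'c_\lambda\tau_\lambda$. Here $f_s'$ is obtained from $f_s$ by rescaling the variables by powers of $q$ that are constant on the blocks of equal parts of $\lambda$. The products $f_0f_1'\cdots f_m'$ span a ring. For each $r\in\{r_1,\dots,r_m,n\}$, it contains the coefficients of a polynomial $\prod_{i\le r}(1+zq^{m_i}x_i)$ with $m_i$ constant on blocks. Dividing successively, we obtain the elementary symmetric functions of each block. So this ring is $R[x]^{\Sigma_\lambda}$, where $\Sigma_\lambda$ is the stabilizer.

The elements $E_0[e_n]$ and $E_n[1]$ are units of $\Sss$. So for every dominant $\lambda\in\ZZ^n$ and every $\Sigma_\lambda$-orbit sum $g$ of Laurent monomials, there is a homogeneous $b_{\lambda,g}\in\Sss$ with leading term $gc_\lambda\tau_\lambda$. We choose it in $\Sss_+$ when $\lambda_n\ge0$ and $g$ is a polynomial, and in the localization of $\Sss_+$ otherwise.

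These elements are linearly independent over any $\kk$. To see that they span, write an element of $\Sss_\kk$ as $\sum g_\nu v_\nu$, and take $\nu$ with $g_\nu\ne0$ and $l(\nu)$ maximal. The coefficient of $\tau_\nu$ is $g_\nu c_\nu$. Invariance forces $\nu$ to be dominant and $g_\nu$ to be $\Sigma_\nu$-invariant. Subtract the corresponding $b_{\nu,g}$ and use induction.

An element of $\Sss_+$ involves only $\tau_\nu$ with all $\nu_i\ge0$. Its coefficients are regular at the generic point of each hyperplane $x_i=0$, where $c_\lambda$ is a unit. The same induction shows that $\Sss_+$ is spanned by the $b_{\lambda,g}$ with $\lambda_n\ge0$ and $g$ a polynomial. There are $d_{a,b}$ of these in bidegree $(a,b)$.
\end{proof}

\section{Quantum groups}

\subsection{Representations}
Let $\UU$ be Lusztig's form of $U_q(\mathfrak{gl}_n)$ over $R$, with the coproduct of \cite{W1}. By a \emph{module} we mean an integrable $\UU$-module with weights in $\ZZ^n$. Equivalently, it is a comodule over the Faddeev--Reshetikhin--Takhtajan Hopf algebra $H$, generated by quantum matrix entries $z_{ij}$ and the inverse quantum determinant. We write $H^i(\UU,-)$ for the derived functors of invariants in this category.

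On the vector representation $V$, with basis $v_1,\dots,v_n$, the braiding is
\begin{equation}\label{Braid}
\sigma(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i&i<j,\\ q\,v_i\otimes v_i&i=j,\\ v_j\otimes v_i+(q-q^{-1})v_i\otimes v_j&i>j.\end{cases}
\end{equation}
The twist satisfies $\theta_{M\otimes N}=\sigma^2(\theta_M\otimes\theta_N)$, and acts on the dual Weyl module $\nabla(\lambda)$ by $q^{\langle\lambda,\lambda+2\rho\rangle}$. Here $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. We write $\wedge^r\subset V^{\otimes r}$ for the common $(-q^{-1})$-eigenspace of the adjacent braidings, and $\det=\wedge^n$.

\subsection{Good filtrations}
Call a module \emph{good} if it is a filtered colimit of modules with finite filtrations by dual Weyl modules over $R$. We use the following standard results; see \cite{Ka,RH}, and \cite{PW,Do} for $GL_n$.
\begin{itemize}
\item[(G1)] Tensor products of good modules are good.
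\item[(G2)] If $N$ is good and $E$ is any $R$-module, then $H^{>0}(\UU,N\otimes E)=0$ and $(N\otimes E)^\UU=N^\UU\otimes E$. The module $N^\UU$ is flat. It is free of finite rank if $N$ has a finite filtration as above.
\item[(G3)] The powers of $\det$ and the quantum symmetric powers $S_q^mV$ and $S_q^mV^*$ are dual Weyl modules. The span of the degree $d$ monomials in the $z_{ij}$ has the ordered monomials as a basis. It is filtered by the modules $\nabla(-w_0\lambda)\otimes\nabla(\lambda)$, one for each partition $\lambda$ of $d$ with at most $n$ parts.
\end{itemize}

\subsection{Reflection equation algebra}
Let $\mathcal N$ be a module algebra, and let $M,M'$ be modules that are free of finite rank. A matrix $Z\in\operatorname{Hom}(M,M')\otimes\mathcal N$ is \emph{invariant} if it defines a module map $M\otimes\mathcal N\to M'\otimes\mathcal N$. Equivalently, its entries define a module map $M'^*\otimes M\to\mathcal N$. We write $Z_2=1\otimes Z$. For $M=M'$, the quantum trace $\tr_qZ=\tr(q^{-2\rho}Z)$ lies in $\mathcal N^\UU$.

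Let $\OO$ be $H$ with the coadjoint action, and let $L_M$ be the matrix of coefficients of $M$. It is invariant and natural in $M$. Majid's product on $\OO$ \cite{Maj} is given by
\begin{equation}\label{RE}
L_{M\otimes N}=\sigma^{-1}L_2\sigma L_2=L_2\sigma L_2\sigma^{-1}.
\end{equation}
In such formulas, $L_2$ is the matrix of whichever module occupies the second position. Each $L_M$ is invertible.

Let $\OO_+$ and $\OO_-$ be the graded subalgebras spanned by the coefficients of the tensor powers of $V$ and of $V^*$. They are generated by the entries of $L_V$ and of $L_V^{-1}$ respectively, and the antipode exchanges them. We have $\OO=\OO_+[L_{\det}^{-1}]$. By (G1) and (G3), the modules $\OO_\pm$ and $\OO$ are good. Moreover,
\begin{equation}\label{Center}
\OO_{\pm,\kk}^\UU=\kk\big[\tr_qL_{\wedge^1}^{\pm1},\dots,\tr_qL_{\wedge^n}^{\pm1}\big]\qquad\text{for any field }\kk.
\end{equation}
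Indeed, monomials in the $\tr_qL_{\wedge^r}$ are the quantum traces of tensor products of exterior powers, whose characters are linearly independent. By (G2) and (G3), there are enough of them to span. The antipode gives the statement for $\OO_-$.

\subsection{Etingof--Kirillov theory}
In this subsection the ground field is $\QQ(q)$, and $t=q^k$ with $k\ge1$. Then $\OO=\bigoplus_\nu V_\nu^*\otimes V_\nu$, where $V_\nu$ is simple with highest weight $\nu$. Put
\[
\Int_k=\big(\OO\otimes S_q^{n(k-1)}V\otimes{\det}^{1-k}\big)^\UU,\qquad \delta=(n-1,\dots,1,0),\qquad y_i(\lambda)=q^{2\lambda_i}t^{n+1-2i}.
\]

\begin{thm}[\cite{EK}; see also {\cite[Section 3]{W1}}]\label{EKThm}
The space $\Int_k$ has a basis $\Phi_\lambda$ indexed by dominant $\lambda\in\ZZ^n$, with $\Phi_\lambda$ in the summand $\nu=\lambda+(k-1)\delta$. Weighted traces, divided by that of $\Phi_0$, identify $\Int_k$ with the symmetric Laurent polynomials. Under this identification, $\Phi_\lambda$ is a multiple of the Macdonald polynomial $P_\lambda(q^2,t^2)$, and multiplication by $\tr_qL_M$ is multiplication by the character of $M$.
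\end{thm}

We normalize $\Phi_\lambda$ so that the corresponding polynomial equals $1$ at $y(0)$. The Pieri rule \cite[VI.6]{Mac} then reads
\begin{equation}\label{Pieri}
\tr_q(L_{\wedge^r})\,\Phi_\lambda=\sum_{|I|=r}\psi_I(y(\lambda))\,\Phi_{\lambda+\epsilon_I}.
\end{equation}
The coefficient vanishes when $\lambda+\epsilon_I$ is not dominant.

\section{Quantum differential operators}

We recall the constructions of \cite{VV,Jo,W1}, in a form valid over $R$.

\subsection{The algebras}
The algebra $\DD$ is generated by two copies of $\OO$, with matrices $A_M$ and $B_M$, subject to
\begin{equation}\label{Cross}
\sigma B_2\sigma A_2=A_2\sigma B_2\sigma^{-1}
\end{equation}
on every $M\otimes N$. Multiplication $\OO\otimes\OO\to\DD$ is bijective. We bigrade $\DD$ by $\deg A_V=(1,0)$ and $\deg B_V^{-1}=(0,1)$. The entries of these two matrices generate the subalgebra $\DIV=\OO_+\otimes\OO_-$. The invariants $A_{\det}$ and $B_{\det}$ commute with homogeneous elements up to powers of $q$, and $\DD=\DIV[A_{\det}^{-1},B_{\det}]$.

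The quantum Weyl algebra $\WW$ has generators $\xi_i,\del_i$ and relations
\begin{equation}\label{Weyl}
\begin{gathered}
\xi_i\xi_j=q\xi_j\xi_i,\quad \del_i\del_j=q^{-1}\del_j\del_i\quad(i>j),\qquad \del_i\xi_j=q\xi_j\del_i\quad(i\ne j),\\
\del_i\xi_i=q^2\xi_i\del_i+(q^2-1)\Big(1+\sum_{j<i}\xi_j\del_j\Big).
\end{gathered}
\end{equation}
Our $\del_i$ is $q^2-1$ times that of \cite{W1}, so that $\WW$ is commutative at $q=1$. The ordered monomials form a basis, and $\WW\cong S_qV\otimes S_qV^*$ as a module. The row $\xi=(\xi_j)$ and the column $\del=(\del_i)$ are invariant matrices, and \eqref{Weyl} gives
\begin{equation}\label{WeylMat}
\sigma\del_2\del=q\,\del_2\del,\qquad \del\xi=q^2-1+q\,\xi_2\sigma\del_2.
\end{equation}

Let $\MM=\DD\otimes\WW$ be the braided tensor product. It is a good module. We extend the bigrading by placing $\WW$ in bidegree $(0,0)$.

The algebra $\DD$ acts on $\OO$, with $A$ acting by multiplication. On $M\otimes N^*\otimes N\subset M\otimes\OO$, with $\sigma_1$ and $\sigma_2$ the two adjacent braidings, the action is
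\begin{equation}\label{Basic}
B_M=\sigma_1^2,\qquad A_M=(\mathrm{coev}_M\otimes1)\circ\sigma_2\sigma_1.
\end{equation}
Here $A_M$ takes values in $M\otimes(N\otimes M)^*\otimes(N\otimes M)$. The algebra $\WW$ acts on $S_qV=\WW/\sum\WW\del_i$. Both actions are equivariant, and are faithful over $\QQ(q)$. Together they give an action of $\MM$ on $\OO\otimes S_qV$.

\subsection{Moment maps}
\begin{prop}[\cite{VV,Jo,GJS}]\label{Moment}
There are equivariant algebra maps $\mu_\DD:\OO\to\DD$, $\mu_\WW:\OO_+\to\WW$ and $\mu:\OO_+\to\MM$ with
\[
\mu_\DD(L_M)=\theta_M^{-2}B_MA_M^{-1}B_M^{-1}A_M,\qquad \mu_\WW(L_V)=q^{-2}(1+\del\xi),\qquad \mu(L_M)=\mu_\DD(L_M)\mu_\WW(L_M).
\]
These matrices act by the double braiding with $\OO$, $S_qV$ and $\OO\otimes S_qV$ respectively. The image of $\mu$ commutes with $\MM^\UU$.
\end{prop}

\begin{proof}
Apart from scalars, these are the quantum moment maps of the cited papers. We verify the scalars, and the formula for general $M$, by computing the actions over $\QQ(q)$. This suffices by faithfulness.

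On $M\otimes(N\otimes M)^*\otimes(N\otimes M)$, write $B_M$ as the twist of the first two factors divided by their separate twists. On the image of $A_M$ the first of these is $\theta_N$. In $\OO$, the twist of $(N\otimes M)^*$ can be moved to $N\otimes M$. So \eqref{Basic} gives $A_M^{-1}B_MA_M=\theta_M^{-2}\sigma_1^{-1}\sigma_2^{-2}\sigma_1$. Hence $\mu_\DD(L_M)$ acts by $\sigma_1\sigma_2^2\sigma_1$, the double braiding.

On $V\otimes S_q^mV$, the matrix $\del\xi$ acts by $q^{2m+2}-1$ on the summand $S_q^{m+1}V$ and by $0$ on its complement. The double braiding acts there by $q^{2m}$ and $q^{-2}$. Finally, on $M\otimes\OO\otimes S_qV$, the matrix $\mu(L_M)$ acts by $\sigma_1^2\cdot\sigma_1^{-1}\sigma_2^2\sigma_1$.
\end{proof}

\subsection{Reduction}
Let $\chi$ be the character of $\OO_+$ with $\chi(L_V)=q^{-2}t^2\cdot\mathrm{id}$. Then $\chi(L_M)=(q^{-2}t^2)^m\cdot\mathrm{id}$ for any subquotient $M$ of $V^{\otimes m}$.

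\begin{defn}
Let $\II_\kk\subset\MM_\kk$ be the left ideal generated by the entries of $\mu(L_V)-q^{-2}t^2$. The \emph{quantized multiplicative quiver variety} is $\AAA_\kk=(\MM_\kk/\II_\kk)^\UU$, with product induced from $\MM_\kk$.
\end{defn}

At $t=q^k$, the character $\chi$ is the double braiding with $\det^{k-1}$. So $\II$ kills every vector in $\OO\otimes S_qV$ that spans a copy of $\det^{k-1}$, and $\AAA$ acts on $\Int_k$.

\begin{rem}
This property is the prescription of \cite{W1} for choosing the character. There it is written $q^2t^{-2}$, with different normalizations of the $R$-matrix and the moment maps. Rescaling the moment maps only reparametrizes $t$. One also inverts $\mu_\WW(L_{\det})$ in \cite{W1}. This element equals $\mu(L_{\det})$ and commutes with the generators up to powers of $q$. It thus acts invertibly on $\MM/\II$, and the localization does not change the quotient.
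\end{rem}

\subsection{Radial parts of dressed traces}
On $V^{\otimes r}$, set $J_r=1\otimes B_V$ and $J_i=\sigma_iJ_{i+1}\sigma_i$. By \eqref{RE}, the $J_i$ and $\sigma_i$ satisfy the affine Hecke relations. So the $J_i$ commute, and symmetric functions of them preserve $\wedge^r$. Put $\zeta=q^{-2}t^{1-n}$. For $1\le r\le n$ and $f\in R[x_1,\dots,x_r]^{\Sigma_r}$, define elements of $\DIV^\UU$ by
\[
\mathbf z_r=(q/t)^{r(n-1)}\tr_q\big(B_{\wedge^r}^{-1}\big),\qquad
\mathbf e_r[f]=\tr_q\big(f(\zeta J_1^{-1},\dots,\zeta J_r^{-1})A_{\wedge^r}\big).
\]

\begin{prop}\label{Dressed}
On $\Int_k$, with $y=y(\lambda)$, we have
\[
\mathbf z_r\Phi_\lambda=e_r(y)\Phi_\lambda,\qquad \mathbf e_r[f]\Phi_\lambda=\sum_{|I|=r}f(y_I)\psi_I(y)\Phi_{\lambda+\epsilon_I}.
\]
\end{prop}

\begin{proof}
Let $\nu=\lambda+(k-1)\delta$. The quantum trace over $\wedge^r$ of the inverse double braiding with $V_\nu^*$ is the Hopf link scalar $e_r(q^{2(\nu+\rho)})$. Since $q^{2(\nu_i+\rho_i)}=(t/q)^{n-1}y_i$, the first formula follows.

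For $f=1$, the second formula is \eqref{Pieri}. In general, put $N=V_\nu$ and $N'=V_{\nu+\epsilon_I}$. By \eqref{Basic}, the $N'$-component of $A_{\wedge^r}$ on $\wedge^r\otimes N^*\otimes N$ takes values in the $N^*$-isotypic part of $\wedge^r\otimes N'^*$, tensored with $N'$. It suffices to show that $f(\zeta J^{-1})$ acts on this part by $f(y_I)$.

The double braiding on $V_{\kappa+\epsilon_a}\subset V\otimes V_\kappa$ is $q^{2(\kappa_a+1-a)}$, by the formula for the twist. Every path from $N'^*$ to $N^*$ adds one box in each row $n+1-i$ with $i\in I$. So, up to order, the $J_a^{-1}$ have eigenvalues $q^{2(\nu_i+n+1-i)}=\zeta^{-1}y_i$ for $i\in I$.
\end{proof}

\section{Flatness}

\subsection{Straightening}
We begin with a weight filtration in the spirit of \cite{Jo,BFR}.

\begin{lem}\label{Straight}
The algebra $\MM$ has an exhaustive $\mathbb N$-filtration such that $\operatorname{gr}\MM$ is generated by finitely many elements commuting up to powers of $q$. The graded algebra $\OO_+$ has a filtration whose associated graded is a skew polynomial ring in $n^2$ variables of degree one.
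\end{lem}

\begin{proof}
Write $\sigma_{V,V}$ as the flip composed with $\mathsf R$. By \eqref{Braid}, the off-diagonal terms of $\mathsf R^{\pm1}$ lower the first index and raise the second by the same amount. For $L=A_V$ or $B_V$, the relations \eqref{RE} and \eqref{Cross} become
\[
\mathsf R_{21}L_1\mathsf R_{12}L_2=L_2\mathsf R_{21}L_1\mathsf R_{12},\qquad
B_1\mathsf R_{12}A_2=\mathsf R_{21}^{-1}A_2\mathsf R_{21}B_1\mathsf R_{21}^{-1}.
\]
Assign degrees in $\ZZ^3$, ordered lexicographically:
\[
A_{ij}:(1,4j-2i,-ij),\quad B_{ij}:(1,3j-i,-ij),\quad \xi_i:(1,5i,i),\quad \del_i:(1,-5i,i).
\]
The second coordinate is strictly lowered by every off-diagonal term in the second relation. The same holds for the two inner $\mathsf R$-matrices in the first relation, and for the braiding that moves $\WW$ past $\DD$.

Modulo such terms, take the $(ik,jl)$ entry of the first relation. If $i\le k$ and $j\le l$, it says that $L_{ij}$ and $L_{kl}$ commute up to a power of $q$. If $i<k$ and $j>l$, there is in addition a multiple of $L_{kj}L_{il}$, which has smaller third coordinate. The correction terms in \eqref{Weyl} are smaller in the first or third coordinate.

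Now replace $(1,\alpha,\beta)$ by $m^2+m\alpha+\beta$ with $m\gg0$, and adjoin $A_{\det}^{-1}$ and $B_{\det}^{-1}$ in degree $1$. This proves the first claim. In $\OO_+$, the ordered monomials span, so they form a basis by the rank count in (G3).
\end{proof}

Let $\kk$ be a Noetherian domain. It follows that $\MM_\kk$ is Noetherian and satisfies \emph{generic freeness}: every finitely generated $\MM_\kk$-module becomes free over $\kk$ after inverting one nonzero element \cite[\S9.4]{MR}.

\subsection{A finite bar complex}
Let $\OO_{>0}$ be the positive degree part of $\OO_+$. The normalized bar complex $\MM\otimes\OO_{>0}^{\otimes\bullet}$ computes $\Tor^{\OO_+}_\bullet(\MM,\chi)$. Filter it by the total degree of the factors in $\OO_{>0}$, and let $C$ be the subcomplex
\[
C_j=\MM\otimes\big(\OO_{>0}^{\otimes j}\big)_{\le n^2},\qquad 0\le j\le n^2.
\]
Its terms are good, and are free of finite rank over $\MM$. Its differentials are equivariant.

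The $d$th graded piece of the filtration is $\MM$ tensored with the degree $d$ part of the reduced bar complex of $\OO_+$. For a skew polynomial ring in $n^2$ variables, the latter is exact when $d>n^2$, by the Koszul resolution. By Lemma \ref{Straight}, the same is true for $\OO_+$, over any $\kk$. Therefore
\begin{equation}\label{TorC}
H_j(C_\kk)=\Tor_j^{\OO_{+,\kk}}(\MM_\kk,\chi),\qquad H_0(C_\kk)=\MM_\kk/\II_\kk.
\end{equation}

\subsection{Almost commuting varieties}
Over an algebraically closed field, and for $c\ne0$, let
\[
\mathfrak M_c=\{(X,Y,u,v)\mid YX-cXY=uv\},
\]
where $X$ and $Y$ are $n\times n$ matrices, $u$ is a column and $v$ is a row. The following is a variant of a dimension count in \cite{GG}.

\begin{lem}\label{Dim}
In any characteristic, $\dim\mathfrak M_c\le n^2+2n$. If $c=1$, the characteristic polynomials of $X$ and $Y$ map each component of dimension $n^2+2n$ dominantly to $\mathbb A^{2n}$.
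\end{lem}

\begin{proof}
Let $p:\mathfrak M_c\to\mathbb A^n$ be the characteristic polynomial of $X$. We claim that its fibers have dimension at most $n^2+n$. Scaling contracts $\mathfrak M_c$ to the origin, so by semicontinuity it suffices to treat the fiber where $X$ is nilpotent.

There are finitely many $GL_n$-orbits of pairs $(X,u)$ with $X$ nilpotent \cite{AH,Tr}. Over such a pair, $(Y,v)$ ranges over the kernel of $(Y,v)\mapsto YX-cXY-uv$. By the trace pairing, this kernel has dimension
\[
n+\dim\{Z\mid XZ=cZX,\ Zu=0\}.
\]
Choose an invertible $g$ with $gX=cXg$. Then $Z\mapsto gZ$ identifies the last space with $\{Z\mid XZ=ZX,\ Zu=0\}$, which has the dimension of the stabilizer of $(X,u)$. Each orbit thus contributes dimension $n^2+n$. This proves the claim and the first statement.

A component of dimension $n^2+2n$ must dominate under $p$, so $X$ generically has distinct eigenvalues on it. If $c=1$, it is stable under adding polynomials in $X$ to $Y$. In an eigenbasis for $X$, this adds an arbitrary diagonal matrix $D$. The coefficients of the characteristic polynomial of $Y+D$ have leading forms $\pm e_r(D)$, so they are algebraically independent.
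\end{proof}

\subsection{Roots of unity}\label{Roots}
In this subsection we work over an algebraically closed field $\kk$ in which $q^2$ has finite order $\ell\ge1$. The elements $\xi_i^\ell$ span a submodule $\bar V\subset S_q^\ell V$ with matrix coefficients $z_{ij}^\ell$. This is the quantum Frobenius \cite{DD,PW}. The divided powers $E_i^{(\ell)}$ and $F_i^{(\ell)}$ move between these basis vectors, so $\bar V$ is simple.

Since $q^\ell$ may be $-1$, the Frobenius elements are central only up to sign. We remove the signs by a twist. For weights $\alpha,\beta$, put $\omega(\alpha,\beta)=q^{\sum_{i<j}\alpha_i\beta_j}$. Let $\MM^\omega$ and $\OO_+^\omega$ be $\MM_\kk$ and $\OO_{+,\kk}$ with the product
\[
a*b=\omega(\operatorname{wt}a,\operatorname{wt}b)\,ab.
\]
The maps $\mu$ and $\chi$ remain homomorphisms. Rescale each tensor of weight vectors by the product of $\omega$ over its ordered pairs of factors. This identifies $C_\kk$ with the complex built in the same way from the twisted algebras.

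For an invariant matrix $Z$ on $\bar V$, put $Z^\omega_{ij}=\omega(\ell\epsilon_i,\ell\epsilon_j)Z_{ij}$. The entry $Z_{ij}$ has weight $\ell(\epsilon_j-\epsilon_i)$, so $(ZZ')^\omega=Z^\omega*Z'^\omega$. Set
\[
\mathbf l=L_{\bar V}^\omega,\qquad \mathbf a=A_{\bar V}^\omega,\qquad \mathbf b=B_{\bar V}^\omega,\qquad \bar\del=(\del_i^\ell),\qquad \bar\xi=(\xi_j^\ell).
\]

\begin{prop}\label{Frob}
The entries of $\mathbf l$ are central in $\OO_+^\omega$. The algebra $\MM^\omega$ is free of finite rank over a central subalgebra $\Zc$. The entries of $(\mathbf a,\mathbf b,\bar\del,\bar\xi)$ identify $\operatorname{Spec}\Zc$ with an open subset of $GL_n\times GL_n\times\mathbb A^n\times\mathbb A^n$. As matrices over $\Zc$,
\[
\mu(\mathbf l)=\mathbf b\mathbf a^{-1}\mathbf b^{-1}\mathbf a\,\big(1-(-1)^\ell\bar\del\bar\xi\big),\qquad \chi(\mathbf l)=t^{2\ell}.
\]
\end{prop}

\begin{proof}
\emph{Centrality.} Suppose that all weights of $M$ lie in $\ell\ZZ^n$. Then $\sigma_{M,N}$ and $\sigma_{N,M}$ are the flip multiplied by the sign $q^{\langle\alpha,\beta\rangle}$ on vectors of weights $\alpha$ and $\beta$. It suffices to check this for $N=V$. The off-diagonal terms then shift the weights of $M$ by a root, so they vanish if $\ell>1$. If $\ell=1$, they vanish because $q=q^{-1}$.

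Let $z$ be an entry of $A_{\bar V}$ or $B_{\bar V}$, of weight $\gamma$. Then \eqref{RE}, \eqref{Cross} and the braided product give, for every generator $m$ of weight $\beta$,
\begin{equation}\label{Sign}
zm=q^{\langle\gamma,\beta\rangle}mz=q^{\sum_{i\ne j}\gamma_i\beta_j}mz.
\end{equation}
The second equality uses $\sum\gamma_i=0$. The outer equality in \eqref{Sign} also holds for $z=\xi_i^\ell$ and $z=\del_i^\ell$. For $m\in\DD$, use the previous paragraph and $\sum\beta_i=0$. For $m\in\WW$, use \eqref{Weyl}, the identity
\[
\del_i\xi_i^\ell=q^{2\ell}\xi_i^\ell\del_i+(q^{2\ell}-1)\xi_i^{\ell-1}\Big(1+\sum_{j<i}\xi_j\del_j\Big),
\]
and its analogue for $\del_i^\ell\xi_i$. Since $q^{\gamma_i}=\pm1$, equation \eqref{Sign} says that $z*m=m*z$.

\emph{Freeness.} Let $\MM_+=\OO_+\otimes\OO_+\otimes\WW$. It has a basis of tensor products of ordered monomials, where in $\OO_+$ we take the monomials in the $z_{ij}$ formed in $H$. By \eqref{RE} and the signed flip formula, multiplication by a coefficient of $\bar V$ in $\OO_+$ agrees up to signs with multiplication in $H$. So each entry of $\mathbf a,\mathbf b,\bar\del,\bar\xi$ adds $\ell$ to one exponent, up to sign. These entries therefore generate a polynomial ring $\Zc_+$, over which $\MM_+^\omega$ is free on the monomials with all exponents less than $\ell$.

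Divide $\bar V^{\otimes n}$ by the kernel of $\sigma_{\bar V,\bar V}-q^{\ell^2}$ in all adjacent positions. The quotient is a line of weight $(\ell,\dots,\ell)$, namely $\det^\ell$. Hence $A_{\det}^\ell$ and $B_{\det}^\ell$ lie in $\Zc_+$. Let $\Zc$ be the localization at these two elements. Then $\MM^\omega=\Zc\otimes_{\Zc_+}\MM_+^\omega$ is free over $\Zc$. The matrices $\mathbf a$ and $\mathbf b$ are invertible over $\MM^\omega$, and hence over $\Zc$.

\emph{The moment map.} We have $\theta_{\bar V}=q^{\ell(\ell+n-1)}=\pm1$, so Proposition \ref{Moment} gives the stated formula for $\mu_\DD(\mathbf l)$. Also $\chi(\mathbf l)=(q^{-2}t^2)^\ell=t^{2\ell}$. Since $(\bar\del\bar\xi)^\omega=\bar\del*\bar\xi$, it remains to prove the untwisted identity
\begin{equation}\label{FrobW}
\mu_\WW(L_{\bar V})=1-(-1)^\ell\bar\del\bar\xi.
\end{equation}
The row $\bar\xi$ is invariant. So is the column $\bar\del$. Indeed, the $\ell$-fold iterate of $\del$ projects to $(\sum\xi_i\otimes\del_i)^\ell$ in $S_qV\otimes\WW^{\mathrm{op}}$. The summands $q^2$-commute, so this power is $\sum\xi_i^\ell\otimes\del_i^\ell$.

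Both sides of \eqref{FrobW} thus define module maps $\bar V^*\otimes\bar V\to\WW$. The source is generated by the tensor product of a lowest and a highest weight vector, so it suffices to compare $(1,1)$ entries. By \eqref{Braid}, moving $v_1^{\otimes m}$ past $V$ produces no off-diagonal terms. Induction with \eqref{RE} gives $(L_{\bar V})_{11}=(L_V)_{11}^\ell$. Put $g=\mu_\WW((L_V)_{11})=1+\xi_1\del_1$. Then $g\xi_1=q^2\xi_1g$, so
\[
\del_1^\ell\xi_1^\ell=\xi_1^\ell\del_1^\ell=\prod_{m=0}^{\ell-1}(q^{-2m}g-1)=(-1)^\ell(1-g^\ell).
\]
This is the $(1,1)$ entry of \eqref{FrobW}.
\end{proof}

We use the following coordinates on $\operatorname{Spec}\Zc$:
\[
X=\mathbf a,\qquad Y=\mathbf b^{-1},\qquad u=(-1)^\ell YX\bar\del,\qquad v=\bar\xi.
\]
In them, the equation $\mu(\mathbf l)=\chi(\mathbf l)$ defines an open subset of $\mathfrak M_{t^{2\ell}}$.

\begin{cor}\label{RootFlat}
The complex $C_\kk$ has no homology in positive degrees. If $\MM_\kk/\II_\kk\ne0$, then its support over $\Zc$ is dense in a component of $\mathfrak M_{t^{2\ell}}$ of dimension $n^2+2n$.
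\end{cor}

\begin{proof}
We view $C_\kk$ as a complex of finite free $\Zc$-modules of length $n^2$. The entries of $\mathbf l$ are central and have central images under $\mu$. So by \eqref{TorC}, the entries of $\mu(\mathbf l)-\chi(\mathbf l)$ annihilate the homology. By Lemma \ref{Dim}, the homology is supported in codimension at least $n^2$ in the smooth variety $\operatorname{Spec}\Zc$. The acyclicity lemma of Peskine--Szpiro \cite{PS}, applied at a minimal prime of the support of the higher homology, shows that the higher homology vanishes.

Thus $H_0(C_\kk)$ has projective dimension at most $n^2$. By the Auslander--Buchsbaum formula, each component of its support has codimension at most $n^2$.
\end{proof}

\subsection{Arbitrary parameters}

\begin{thm}\label{Flat}
The $R$-modules $\MM/\II$ and $\AAA$ are flat. For every $\kk$,
\[
\Tor_{>0}^{\OO_{+,\kk}}(\MM_\kk,\chi)=0,\qquad H^{>0}(\UU,\MM_\kk/\II_\kk)=0,\qquad \AAA_\kk=\kk\otimes\AAA,
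\]
and $\MM_\kk^\UU\to\AAA_\kk$ is surjective.
\end{thm}

\begin{proof}
We claim that $H_{>0}(C\otimes E)=0$ for every $R$-module $E$. Suppose not. The terms of $C$ are flat, so by d\'evissage the claim fails for some $E=R/\mathfrak p$ with $\mathfrak p$ prime. Take $\mathfrak p$ maximal with this property. For $g\notin\mathfrak p$, the claim holds for $R/(\mathfrak p,g)$. The long exact sequence then shows that each $H_j(C\otimes R/\mathfrak p)$ is torsion-free over $R/\mathfrak p$.

These homology groups are finitely generated over $\MM_{R/\mathfrak p}$. By generic freeness, they all become free on a nonempty open subset of $\operatorname{Spec}R/\mathfrak p$. Over that subset, homology commutes with base change. The subset contains a closed point of $\operatorname{Spec}R$, whose residue field is finite. There $q$ is a root of unity, so Corollary \ref{RootFlat} shows that the free modules have rank zero for $j>0$. Hence $H_j(C\otimes R/\mathfrak p)$ is also torsion for $j>0$, a contradiction.

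The claim gives the flatness of $\MM/\II$ and the vanishing of $\Tor$. It also shows that $C\otimes E$ is a finite left resolution of $(\MM/\II)\otimes E$ by modules with no higher cohomology, by (G2). So $(\MM/\II)\otimes E$ has no higher cohomology, and $(C\otimes E)^\UU=C^\UU\otimes E$ resolves its invariants. As $C^\UU$ has flat terms, the remaining statements follow.
\end{proof}

\section{Isomorphism}

\subsection{Classical degeneration}
Let $\AAA_+\subset\AAA$ be the image of $\DIV^\UU$. Write $\mu_{\WW,M}=\mu_\WW(L_M)$, and for $M=V^{\otimes m}$ put
\[
\eta_M=(q^{-2}t^2)^m\mu_\DD(L_M)^{-1}=(q^{-2}t^2)^m\,\theta_M^2A_M^{-1}B_MA_MB_M^{-1}.
\]
Since $\mu_{\WW,M}-\eta_M=\mu_\DD(L_M)^{-1}(\mu(L_M)-\chi(L_M))$, we have entrywise
\begin{equation}\label{Elim}
\mu_{\WW,M}\equiv\eta_M\pmod\II.
\end{equation}

\begin{lem}\label{Rank}
The $R$-module $\AAA_+[a,b]$ has rank at most $d_{a,b}$. The algebra $\AAA_K$ is obtained from $K\otimes\AAA_+$ by inverting $A_{\det}$ and $B_{\det}^{-1}$.
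\end{lem}

\begin{proof}
Invariants of $\MM$ have degree zero in $\WW$, where $\deg\xi_i=1=-\deg\del_i$. The degree zero part of $\WW$ is generated by the $\del_i\xi_j$, so it is spanned by the entries of the matrices $\mu_{\WW,M}$. By \eqref{Elim} and complete reducibility, $\DD_K^\UU\to\AAA_K$ is surjective. This gives the second statement.

For the first, we lift the classical condition $\operatorname{rank}[X,Y]\le1$. Put $G=\del\xi=q^2\mu_{\WW,V}-1$. By \eqref{WeylMat},
\[
(\sigma-q)\big(qG_2\sigma G_2+(q^2-1)G_2\big)=(\sigma-q)\,\del_2\del\xi\xi_2=0.
\]
Expand the left side, and use \eqref{RE} to replace $(\mu_{\WW,V})_2\,\sigma\,(\mu_{\WW,V})_2$ by $\sigma\mu_{\WW,V\otimes V}$. Now \eqref{Elim} shows that the entries of
\[
\Xi=(\sigma-q)\Big(q^5\sigma\eta_{V\otimes V}-q^3(\eta_2\sigma+\sigma\eta_2)+q\sigma+(q^2-1)(q^2\eta_2-1)\Big)
\]
lie in $\II$, where $\eta_2=1\otimes\eta_V$.

Let $\Gamma=B_{V\otimes V}^{-1}A_{V\otimes V}$. It commutes with $\sigma$, and \eqref{RE} and \eqref{Cross} give
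\[
\Gamma=\sigma B_2^{-1}\sigma^{-1}B_2^{-1}\sigma^{-1}A_2\sigma A_2=\sigma B_2^{-1}A_2\,\sigma B_2^{-1}A_2.
\]
Hence $\Gamma$, $\Gamma\eta_{V\otimes V}$ and $\Gamma\eta_2$ all have entries in $\DIV[2,2]$. So $\Gamma\Xi$ is an invariant matrix with entries in $\DIV[2,2]\cap\II$.

At $q=t=1$, the algebra $\DIV$ is the polynomial ring in the entries of $X=A_V$ and $Y=B_V^{-1}$, and $\sigma$ is the flip. There
\[
\Gamma\Xi=(1-\sigma)\big([X,Y]\otimes[X,Y]\big),
\]
whose entries are the $2\times2$ minors of $[X,Y]$.

Let $M=V\otimes V$, and let $Q$ be the cokernel of the map
\[
\big(\DIV[a-2,b-2]\otimes M^*\otimes M\big)^\UU\longrightarrow\DIV[a,b]^\UU
\]
given by multiplication by the entries of $\Gamma\Xi$. Then $Q$ is finitely generated and surjects onto $\AAA_+[a,b]$. By (G2), its fiber over $\CC$ at $q=t=1$ is the bidegree $(a,b)$ part of
\[
\big(\CC[X,Y]/(2\times2\text{ minors of }[X,Y])\big)^{GL_n}.
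\]
Taking invariants first under the center of $GL_n$ shows that this ring is $\CC[\mathfrak M_1]^{GL_n}$, where $\mathfrak M_1$ has the scheme structure given by its equations. By Gan--Ginzburg \cite{GG}, restriction to diagonal matrices identifies it with $\CC[x_1,\dots,x_n,y_1,\dots,y_n]^\Sigma$. So the fiber has dimension $d_{a,b}$, which bounds the rank of $Q$.
\end{proof}

\subsection{Generic parameters}

\begin{prop}\label{Embed}
There is an injective anti-homomorphism $\jmath:\Sss\to\AAA$ that preserves bidegrees and satisfies
\[
\jmath(E_0[e_r])=\mathbf z_r,\qquad \jmath(E_r[f])=\mathbf e_r[f]\quad\text{for }f\in R[x_1,\dots,x_r]^{\Sigma_r}.
\]
It becomes bijective over $K$.
\end{prop}

\begin{proof}
Say that $a\in\AAA$ \emph{corresponds} to $D=\sum_\nu g_\nu(x)\tau_\nu\in\Sss_+$ if, for every $k\ge1$,
\[
a\Phi_\lambda=\sum_\nu g_\nu(y(\lambda))\big|_{t=q^k}\,\Phi_{\lambda+\nu}
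\]
for all $\lambda$ sufficiently deep in the dominant chamber. Then $a$ determines $D$: for fixed $k$ the points $y(\lambda)$ are Zariski dense, and there are infinitely many $k$. If $a$ and $a'$ correspond to $D$ and $D'$, then $a'a$ corresponds to $DD'$.

Let $\AAA'\subset\AAA_+$ be generated by the $\mathbf z_r$ and the $\mathbf e_r[f]$. Proposition \ref{Dressed} gives a bigraded anti-homomorphism $\AAA'\to\Sss_+$. It is surjective, because $R[x]^{\Sigma_r\times\Sigma_{n-r}}$ is generated by $R[x]^\Sigma$ and $R[x_1,\dots,x_r]^{\Sigma_r}$.

By Theorem \ref{Flat} and Lemma \ref{Rank}, $\AAA'[a,b]$ is torsion-free of rank at most $d_{a,b}$. Its target is free of rank $d_{a,b}$. So the map is bijective, and $K\otimes\AAA'=K\otimes\AAA_+$. Its inverse sends $E_n[1]$ and $E_0[e_n]$ to units of $\AAA$, and therefore extends injectively to $\Sss$. Bijectivity over $K$ follows from Lemma \ref{Rank}.
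\end{proof}

\subsection{The case $t=q^k$ in positive characteristic}

\begin{prop}\label{Inj}
Let $\mathfrak m\subset R$ be a maximal ideal containing $t-q^k$ for some $k\ge1$. Then $\jmath$ is injective modulo $\mathfrak m$.
\end{prop}

\begin{proof}
Let $\kk$ be an algebraic closure of $R/\mathfrak m$, and use the notation of \ref{Roots}. Note that $t^{2\ell}=1$. By Theorem \ref{EKThm} and (G2), the module $\OO_\kk\otimes S_q^{n(k-1)}V_\kk$ contains a copy of $\det^{k-1}$. This copy is killed by $\II_\kk$, so $\MM_\kk/\II_\kk\ne0$. By Corollary \ref{RootFlat} and Lemma \ref{Dim}, the support of $\MM_\kk/\II_\kk$ dominates $\mathbb A^{2n}$ under the characteristic polynomials of $\mathbf a$ and $\mathbf b^{-1}$.

Consider the elements $\tr(\mathbf a^m)$ and $\tr(\mathbf b^{-m})$ of $\Zc$, for $m\ge1$. They have weight zero, so the twist does not affect their products. Since $q^{2\rho}$ acts on $\bar V$ by a sign, they equal $\pm\tr_q(A_{\bar V}^m)$ and $\pm\tr_q(B_{\bar V}^{-m})$. By \eqref{Center}, their classes in $\AAA_\kk$ lie in $\jmath(\kk\otimes\Sss_+)$.

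In any characteristic, the power sums determine a set of $n$ distinct nonzero eigenvalues. So among these elements are $2n$ that are algebraically independent as functions on $\mathbb A^{2n}$. They remain independent in $\AAA_\kk$. Indeed, a polynomial in them that vanishes in $\AAA_\kk$ is central and lies in $\II_\kk$, so it vanishes on the support of $\MM_\kk/\II_\kk$. Hence the part of $\jmath(\kk\otimes\Sss_+)$ of total degree at most $N$ has dimension at least a positive multiple of $N^{2n}$.

Suppose that $\jmath$ has a kernel over $\kk$. Then the kernel contains a nonzero homogeneous $s\in\kk\otimes\Sss_+$, say of total degree $d$. As $\Sss_\kk$ is a domain, multiplication by $s$ is injective. The dimension above is therefore at most
\[
\sum_{N-d<a+b\le N}d_{a,b}=O(N^{2n-1}),
\]
a contradiction.
\end{proof}

\subsection{All parameters}

\begin{thm}\label{Iso}
The map $\jmath$ is bijective. Consequently, $\rad:=\phi\circ\jmath^{-1}$ is an isomorphism of $R$-algebras $\AAA\to\Sss$, and
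\[
\rad\big(\tr_qA_{\wedge^r}\big)=e_r(X),\qquad \rad\big(\tr_qB_{\wedge^r}^{-1}\big)=(t/q)^{r(n-1)}e_r(Y).
\]
\end{thm}

\begin{proof}
The cokernel of $\jmath$ is torsion, and $R$ is a unique factorization domain. If the cokernel is nonzero, there are a prime element $g\in R$, an element $a\in\AAA\setminus\jmath(\Sss)$ and an element $s\in\Sss$ with $ga=\jmath(s)$.

For large $k$, the Laurent polynomial $g(q,q^k)$ has the same nonzero coefficients as $g$. So it is not a unit of $\ZZ[q^{\pm1}]$, and some maximal ideal $\mathfrak m$ contains both $g$ and $t-q^k$. By Proposition \ref{Inj}, the map $\jmath\otimes R/\mathfrak m$ is injective. Since $\Sss$ and $\AAA$ are flat, induction on length shows that $\jmath\otimes R/((g)+\mathfrak m^N)$ is injective for every $N$.

Thus the coordinates of $s$ in a basis of $\Sss$ lie in $(g)+\mathfrak m^N$ for all $N$. By Krull's intersection theorem in the domain $R/(g)$, they lie in $(g)$. Write $s=gs'$. Since $\AAA$ is torsion-free, $a=\jmath(s')$, a contradiction. The formulas follow from the values of $\jmath$ and $\phi$.
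\end{proof}

By Theorem \ref{EKThm} and Proposition \ref{Dressed}, these formulas describe how the two families of traces act on symmetric Laurent polynomials at $t=q^k$. Over $\CC(q,t)$, the $e_r(X)$ and $e_r(Y)$ generate the spherical DAHA once $e_n(X)$ and $e_n(Y)$ are inverted \cite[Section 2]{W1}. So $\rad$ is the radial parts map of \cite{VV,W1}, written in our normalizations.

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{Iso} gives the isomorphism over $R$. Proposition \ref{SBasis} gives freeness and base change for $\Sss$, and Theorem \ref{Flat} gives base change for $\AAA$.
\end{proof}

\begin{cor}
For every $\kk$, the algebra $\AAA_\kk$ is generated by the $\mathbf z_r$, the $\mathbf e_r[f]$, $A_{\det}^{-1}$ and $B_{\det}$. It is a domain if $\kk$ is. In particular, over any field and for any $t\ne0$, the invariant ring of the scheme
\[
\{(X,Y,u,v)\mid X,Y\in GL_n,\ YX-t^2XY=uv\}
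\]
is a domain, isomorphic to the spherical DAHA at $q=1$.
\end{cor}

\begin{proof}
The first two statements hold for $\Sss_\kk$, and we transport them by $\jmath$. At $q=1$, the algebra $\MM_\kk/\II_\kk$ is the coordinate ring of the displayed scheme, with $X=A_V$, $Y=B_V^{-1}$, $u=-YX\del$ and $v=\xi$.
\end{proof}

\end{document}
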